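\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title[Optimal Regularity by One Linear Equation]{On the Optimal Regularity of Affine Connections: A Short Proof by One Linear Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the \emph{optimal regularity} theorem of Reintjes and Temple: a symmetric affine connection $\Gamma\in L^{2p}$ with curvature in $L^p$, $n/2<p<\infty$, lies in $W^{1,p}$ after a local change of coordinates. The new coordinates solve the linear equation $\Delta y=\Gamma^k_{ll}\,\partial_k y$ and are given by a geometric series. Their covariant Hessian is symmetric and trace-free, so its divergence is a contraction of its curl, and this yields the extra derivative. The proof removes the restriction $p>2$ and produces a neighborhood of uniform size, so that \emph{Uhlenbeck compactness} requires only an $L^{2p}$ bound on the connections. For connections with torsion, we show that the conclusion holds if and only if the divergence of the torsion is locally in $L^p$, and that this condition is not automatic.
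\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
{\small \tableofcontents}

\section{Introduction} \label{Sec_intro}

In this paper we prove the optimal regularity theorem of Reintjes and Temple \cite[Theorem 3.1]{RT}, and their compactness theorem \cite[Theorem 3.2]{RT}, without the \emph{Regularity Transformation (RT) equations} on which the original proofs rest. The first theorem concerns an affine connection $\Gamma$ in dimension $n\geq 2$, with components in $L^{2p}$ and curvature in $L^p$ in some coordinate system $x$. It provides local coordinates $y$, with Jacobian in $W^{1,2p}$, in which the components of $\Gamma$ lie in $W^{1,p}$. No metric is involved, so the theorem applies in particular to the Lorentzian connections of General Relativity.

We show that it suffices to take for $y$ a solution of the linear equation
\begin{equation} \label{eqn}
\Delta y=\Gamma^k_{ll}\,\partial_k y ,
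\end{equation}
which we call the \emph{coordinate equation}. Here $\Delta$ is the Euclidean Laplacian in $x$, and repeated indices are summed regardless of their position. Each component of $y$ satisfies the same scalar equation. Apart from the calculus of Sobolev functions, the proof uses only the Calder\'on-Zygmund inequality and basic properties of harmonic functions.

\vspace{.2cm}\noindent{\bf The Coordinate Equation:}
To see why \eqref{eqn} works, assume $\Gamma^k_{ij}=\Gamma^k_{ji}$, and consider the covariant Hessian
\begin{equation} \label{H}
H_{ij}\equiv\partial_i\partial_j y-\Gamma^k_{ij}\,\partial_k y .
\end{equation}
Up to a sign and two factors of the inverse Jacobian, $H$ is the connection in $y$-coordinates. So the task is to place $H$ in $W^{1,p}$. For any $y\in W^{2,2p}$ the curl $\partial_lH_{ij}-\partial_jH_{il}$ is in $L^p$, because third derivatives of $y$ cancel and $\Gamma$ is differentiated only through $d\Gamma$. Now $H$ is symmetric, and \eqref{eqn} says that $H_{ll}=0$. Therefore
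\begin{equation} \label{key}
\partial_lH_{il}=\partial_lH_{li}-\partial_iH_{ll},
\end{equation}
that is, \emph{the divergence of $H$ is a contraction of its curl}. Both are then in $L^p$, and hence $H\in W^{1,p}_{\rm loc}$.

The theorem in \cite{RT} is worded for all affine connections, but its proof uses the symmetry of $\Gamma$, and the conclusion can fail when there is torsion. We carry the torsion along, at the cost of one more term in \eqref{key}. In this way we obtain the conclusion for every connection for which it is true, see Proposition \ref{Prop_torsion}.

\vspace{.2cm}\noindent{\bf Outline of the Paper:}
Section \ref{Sec_landscape} discusses earlier work, Section \ref{Sec_results} states the results, and Section \ref{Sec_prelim} records two rules of calculus. Section \ref{Sec_eqn} divides the problem into a regularity theorem and an existence theorem for \eqref{eqn}. These are proven in Sections \ref{Sec_reg} and \ref{Sec_ex}, and combined in Section \ref{Sec_proofs}. The appendix contains the classical facts we need about the Laplacian. No result on the RT-equations is used.

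\section{The mathematical context} \label{Sec_landscape}

The proofs do not depend on this section.

\subsection{The RT-equations}
The proof in \cite{RT} takes the Jacobian $J$ as the unknown. It couples a Poisson equation $\Delta J=\delta(J\Gamma)-B$, where $\delta$ is the Euclidean divergence, to a first order elliptic system for an auxiliary field $B\in L^p$, whose purpose is to make $J$ a gradient. These \emph{reduced} RT-equations are solved by an iteration with four linear problems at each step. This requires an existence theory for Cauchy-Riemann type systems with data in $W^{-1,p}$, and a separate proof that $J$ integrates to coordinates. A further equation then gives the regularity of $\tilde\Gamma=\Gamma-J^{-1}dJ$.

In our notation $\tilde\Gamma=-J^{-1}H$ and $B_i=-\partial_lH_{il}$. The gauge condition in the existence proof of \cite{RT} thus reads $\partial_i\partial_lH_{il}=0$, an equation of fourth order for $y$. We replace it by the second order equation $H_{ll}=0$. Then $J$ is a gradient from the start, and $B\in L^p$ follows from \eqref{key}, so $B$ never has to be solved for. We keep three ideas from \cite{RT}: the use of the Euclidean metric of the given chart, the pairing of the exponents $2p$ and $p$, and the final step from curl and divergence to the full derivative.

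\subsection{Prior results}
For Riemannian metrics, optimal regularity is attained in harmonic coordinates, by work of Sabitov and Shefel \cite{SS} and of DeTurck and Kazdan \cite{DK}. The Coulomb gauge plays the same role in Uhlenbeck's compactness theorem \cite{Uhlenbeck}. In Lorentzian signature, Israel \cite{Israel} treated a single smooth shock surface, while Anderson \cite{Anderson} and Chen and LeFloch \cite{CL} worked under additional geometric hypotheses. Reintjes and Temple treated connections and curvatures in $W^{m,p}$, $m\geq1$, in \cite{RT_smooth}, and the present low regularity in \cite{RT}. The survey \cite{RT_survey} and the recent developments \cite{RT_ess,KRSV} all rely on the RT-equations, and we know of no earlier proof that avoids them.

Equation \eqref{eqn} is the harmonic coordinate condition $g^{ij}\nabla_i\nabla_jy=0$, with the trace taken in an auxiliary metric unrelated to $\nabla$. This device is not new. With an auxiliary Lorentzian metric it is the modified harmonic gauge, which Kov\'acs and Reall \cite{KR} introduced for the initial value problem. Identity \eqref{key} is the familiar observation that a trace-free Codazzi tensor is divergence-free, cf.\ \cite[Chapter 16]{Besse}. Our contribution is to notice that these two ideas together prove the theorem.

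\section{Statement of the main results} \label{Sec_results}

\subsection{Optimal regularity}
Throughout, $n\geq2$ and $n/2<p<\infty$. Let $\Gamma=(\Gamma^k_{ij})$ be the components of a connection on an open set $\Omega\subset\R^n$, regarded as the matrix valued $1$-form $\Gamma^k_{ij}dx^j$. Its exterior derivative, its torsion, and the divergence of its torsion are
\[
(d\Gamma)^k_{ijl}\equiv\partial_l\Gamma^k_{ij}-\partial_j\Gamma^k_{il},\qquad
T^k_{ij}\equiv\Gamma^k_{ij}-\Gamma^k_{ji},\qquad
(\delta T)^k_i\equiv\partial_lT^k_{il},
\]
with derivatives taken in the sense of distributions. We set
\begin{equation} \label{norm}
[\Gamma]_\Omega\equiv\|\Gamma\|_{L^{2p}(\Omega)}+\|d\Gamma\|_{L^p(\Omega)}+\|\delta T\|_{L^p(\Omega)} .
\end{equation}
For symmetric connections, such as the Levi-Civita connection of a metric of any signature, the last term vanishes and \eqref{norm} is the norm used in \cite{RT}. Given a bound on $\Gamma$ in $L^{2p}$, H\"older's inequality shows that an $L^p$ bound on $d\Gamma$ is equivalent to one on the curvature $d\Gamma+\Gamma\wedge\Gamma$.

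By a \emph{coordinate transformation} we mean a $C^1$ diffeomorphism $x\mapsto y(x)$ between open sets whose Jacobian $J^\alpha_i=\partial_iy^\alpha$ is in $W^{1,2p}$. The components $\Gamma_y$ of the connection in $y$-coordinates are determined by the transformation law
\begin{equation} \label{law}
\big((\Gamma_y)^\gamma_{\alpha\beta}\circ y\big)\,J^\alpha_iJ^\beta_j
=\Gamma^k_{ij}J^\gamma_k-\partial_i\partial_jy^\gamma .
\end{equation}

\begin{Thm} \label{Thm_main}
For each $M>0$ there is a radius $r=r(n,p,M)>0$ with the following property. Assume $[\Gamma]_\Omega\leq M$, let $q\in\Omega$, and set $\Omega'=\Omega\cap B_r(q)$. Then there is a coordinate transformation $y$ on $\Omega'$ with $y(q)=q$, $|J-I|\leq\frac12$ and
\begin{equation} \label{est_J}
\|J-I\|_{W^{1,2p}(\Omega')}+\|J^{-1}-I\|_{W^{1,2p}(\Omega')}\leq C\,\|\Gamma\|_{L^{2p}(\Omega')},
\end{equation}
such that for every open set $\Omega''\Subset\Omega'$ we have $\Gamma_y\in W^{1,p}(y(\Omega''))$ and
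\begin{equation} \label{est_Gamma}
\|\Gamma_y\|_{W^{1,p}(y(\Omega''))}+\|\Gamma_y\circ y\|_{W^{1,p}(\Omega'')}\leq C'\,[\Gamma]_{\Omega'} .
\end{equation}
Here $C$ depends only on $n,p,M$, and $C'$ only on $n,p,M$ and $\dist(\Omega'',\partial\Omega')$.
\end{Thm}

For symmetric connections this is \cite[Theorem 3.1]{RT} with two improvements.\footnote{The Jacobian estimate is printed in \cite[Theorem 3.1]{RT} with $J$ and $J^{-1}$ in place of $J-I$ and $J^{-1}-I$. That form cannot hold for $\Gamma=0$. The form \eqref{est_J} is the one obtained in \cite[Theorem 6.3]{RT}, and it bounds $J$ and $J^{-1}$ in $W^{1,2p}$ in terms of $n,p,M$.} We do not assume $p>2$, and $r$ depends on $\Gamma$ only through $M$, which in \cite{RT} requires an $L^\infty$ bound. If $\Omega$ is bounded and $\Gamma$ is symmetric with $\Gamma,d\Gamma\in L^\infty$, as for shock waves, the theorem applies for every finite $p>n/2$ and gives \cite[Theorem 3.1$'$]{RT}.

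The hypothesis on $\delta T$ does not appear in \cite{RT}. It costs no generality, because the conclusion implies it, and it cannot be left out.

\begin{Prop} \label{Prop_torsion}
Assume $\Gamma\in L^{2p}(\Omega)$ and $d\Gamma\in L^p(\Omega)$, and let $q\in\Omega$. Then the following are equivalent:

\noindent{\bf (i)} Some coordinate transformation near $q$ gives $\Gamma_y\in W^{1,p}$ near $y(q)$.

\noindent{\bf (ii)} $T\in W^{1,p}$ near $q$.

\noindent{\bf (iii)} $\delta T\in L^p$ near $q$.

\noindent All three fail at $q=0$ for the bounded flat connection whose only non-zero component is $\Gamma^2_{21}=\sgn(x^1)$.
\end{Prop}

Symmetry enters \cite{RT} through the identity $d(\overrightarrow{\delta w})=\overrightarrow{\rm div}(dw)$ at the end of its Section 5, applied to $w=J\Gamma$. In components the two sides are $\partial_m\partial_lw^k_{il}\,dx^m\wedge dx^i$ and $\partial_m\partial_lw^k_{li}\,dx^m\wedge dx^i$. They agree for symmetric $w$, but not in general.

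\subsection{Uhlenbeck compactness}
Since $r$ depends only on $n,p$ and $M$, compactness holds under the hypothesis of Theorem \ref{Thm_main} itself. In \cite[Theorem 3.2]{RT} the connections are assumed to be bounded in $L^\infty$, and $p>n$.

\begin{Thm} \label{Thm_compact}
Assume $[\Gamma_m]_\Omega\leq M$ for all $m\in\mathbb{N}$. Let $q\in\Omega$, let $y_m$ be the coordinate transformation of Theorem \ref{Thm_main} for $\Gamma_m$, and let $U\Subset\Omega'$ be a ball about $q$. Then along a subsequence the following holds:

\noindent{\bf (i)} $\Gamma_m$ converges weakly in $L^{2p}(U)$ to some $\Gamma$.

\noindent{\bf (ii)} $y_m$ converges to a coordinate transformation $y$ on $U$, weakly in $W^{2,2p}(U)$ and strongly in $C^1(\overline U)$.

\noindent{\bf (iii)} $(\Gamma_m)_{y_m}\circ y_m$ converges to $\Gamma_y\circ y$, weakly in $W^{1,p}(U)$ and strongly in $L^{2p}(U)$.
\end{Thm}

\section{Preliminaries - Products and compositions} \label{Sec_prelim}

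We write $|\cdot|$ for the Euclidean norm of an array of components, $Du$ for the array of first derivatives of $u$, and $\|u\|_{W^{m,s}}=\sum_{j\leq m}\|D^ju\|_{L^s}$. We use two standard rules, valid on any open set $U$. First, if $a\in W^{1,2p}\cap L^\infty$ and $u\in W^{1,p}\cap L^{2p}$, then the Leibniz rule and H\"older's inequality give $au\in W^{1,p}$ and
\begin{equation} \label{product}
\|au\|_{W^{1,p}}\leq\|a\|_{L^\infty}\|u\|_{W^{1,p}}+\|Da\|_{L^{2p}}\|u\|_{L^{2p}} .
\end{equation}
Second, let $y$ be a coordinate transformation on $U$ with $J$ and $J^{-1}$ bounded. By the chain rule,
\begin{equation} \label{inverse}
\partial_l(J^{-1})=-J^{-1}(\partial_lJ)J^{-1},
\end{equation}
and $u\mapsto u\circ y$ is an isomorphism from $W^{1,p}(y(U))$ to $W^{1,p}(U)$. Its norm and that of its inverse are bounded in terms of $n,p$ and the bounds on $J$ and $J^{-1}$.

\section{The coordinate equation and resulting optimal regularity} \label{Sec_eqn}

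Theorem \ref{Thm_main} rests on two statements about \eqref{eqn}. In both, $\Omega'=\Omega\cap B_r(q)$, and norms are taken over $\Omega'$ unless another set is shown. The first says that the covariant Hessian of any solution gains a derivative.

\begin{Thm} \label{Thm_reg}
Assume $[\Gamma]_{\Omega'}\leq M$, and let $y\in C^1(\Omega')\cap W^{2,2p}(\Omega')$ solve \eqref{eqn} almost everywhere, with $Dy$ bounded. Then $H$, defined in \eqref{H}, lies in $W^{1,p}(\Omega'')$ for every open $\Omega''\Subset\Omega'$, and
\begin{equation} \label{est_H}
\|H\|_{L^{2p}}+\|H\|_{W^{1,p}(\Omega'')}\leq C'\big(\|Dy\|_{L^\infty}[\Gamma]_{\Omega'}+\|D^2y\|_{L^{2p}}\big),
\end{equation}
where $C'$ depends only on $n,p,M,r$ and $\dist(\Omega'',\partial\Omega')$.
\end{Thm}

The second says that some solution is a coordinate system. It requires no assumption on curvature or torsion.

\begin{Thm} \label{Thm_ex}
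There is a radius $r=r(n,p,M)>0$ such that, if $\|\Gamma\|_{L^{2p}(\Omega')}\leq M$, then \eqref{eqn} has a solution $y\in W^{2,2p}(\Omega')$ which is a coordinate transformation on $\Omega'$ and satisfies $y(q)=q$, $|J-I|\leq\frac12$ and \eqref{est_J}.
\end{Thm}

\section{Regularity of the Hessian - Proof of Theorem \ref{Thm_reg}} \label{Sec_reg}

Let $F_{ijl}\equiv\partial_lH_{ij}-\partial_jH_{il}$ and $G_i\equiv\partial_lH_{il}$ denote the curl and divergence of $H$, as distributions on $\Omega'$. The Leibniz rule gives
\begin{align}
F_{ijl}&=-(d\Gamma)^k_{ijl}\,\partial_ky-\Gamma^k_{ij}\,\partial_l\partial_ky+\Gamma^k_{il}\,\partial_j\partial_ky, \label{curl}\\
\partial_l\big(T^k_{il}\,\partial_ky\big)&=(\delta T)^k_i\,\partial_ky+T^k_{il}\,\partial_l\partial_ky. \label{tors}
\end{align}
Indeed, these identities do not use \eqref{eqn}, and they hold for every smooth $y$. They pass to the given $y$ by mollification, since $Dy_\epsilon\to Dy$ locally uniformly and $D^2y_\epsilon\to D^2y$ in $L^{2p}_{\rm loc}$. The left hand sides then converge as distributions, and the right hand sides in $L^p_{\rm loc}$.

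By \eqref{H} we have $H_{il}=H_{li}-T^k_{il}\partial_ky$, and by \eqref{eqn} we have $H_{ll}=0$. Hence
\begin{equation} \label{div}
G_i=\big(\partial_lH_{li}-\partial_iH_{ll}\big)-\partial_l\big(T^k_{il}\,\partial_ky\big)
=F_{lil}-\partial_l\big(T^k_{il}\,\partial_ky\big).
\end{equation}
H\"older's inequality, applied to \eqref{H} and \eqref{curl} - \eqref{div}, now yields
\begin{equation} \label{est_FG}
\|H\|_{L^{2p}}+\|F\|_{L^p}+\|G\|_{L^p}\leq C(n)\big(\|Dy\|_{L^\infty}[\Gamma]_{\Omega'}+(1+M)\|D^2y\|_{L^{2p}}\big).
\end{equation}
Finally, by the definitions of $F$ and $G$,
\[
\Delta H_{ij}=\partial_l\big(F_{ijl}+\partial_jH_{il}\big)=\partial_lF_{ijl}+\partial_jG_i .
\]
Since $p>n/2\geq1$, the interior estimate of Lemma \ref{Lemma_interior} applies to each component of $H$. Together with \eqref{est_FG} and $\|H\|_{L^p}\leq|B_r|^{\frac1{2p}}\|H\|_{L^{2p}}$, it gives \eqref{est_H}. \qed

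\section{Existence of the coordinates - Proof of Theorem \ref{Thm_ex}} \label{Sec_ex}

Set $b^k\equiv\Gamma^k_{ll}$, so that $\|b\|_{L^{2p}}\leq\sqrt n\,\|\Gamma\|_{L^{2p}}\leq\sqrt n\,M$. For $f\in L^{2p}(\Omega';\R^n)$, extended by zero, let $Nf$ be its Newtonian potential. By Theorem \ref{Thm_CZ} and Lemma \ref{Lemma_grad}, $Nf$ is of class $W^{2,2p}\cap C^1$ on $B_r(q)$, and
\begin{equation} \label{grad}
\sup_{B_r(q)}|DNf|\leq c_0\,r^{1-\frac n{2p}}\,\|f\|_{L^{2p}},\qquad c_0=c_0(n,p).
\end{equation}
Since $2p>n$, we can define $r$ by
\[
\sqrt n\,M\,c_0\,r^{1-\frac n{2p}}=\tfrac14 .
\]
Then the linear operator $Kf\equiv b^k\partial_kNf$ has norm at most $\frac14$ on $L^{2p}(\Omega';\R^n)$. Define
\begin{equation} \label{series}
f\equiv\sum_{m=0}^\infty K^mb,\qquad y(x)\equiv x+Nf(x)-Nf(q).
\end{equation}
Then $\|f\|_{L^{2p}}\leq2\|b\|_{L^{2p}}$ and $y(q)=q$. On $\Omega'$ we have
\[
\Delta y=f=b+Kf=b^k\partial_ky,
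\]
which is \eqref{eqn}.

By \eqref{grad}, $|J-I|=|DNf|\leq\frac12$ on the whole ball $B_r(q)$. So $J$ is invertible, and $J^{-1}$ has operator norm at most $2$. As the ball is convex, $|y(x)-y(x')|\geq\frac12|x-x'|$. Thus $y$ is a $C^1$ diffeomorphism onto an open set. Theorem \ref{Thm_CZ} gives
\[
\|J-I\|_{W^{1,2p}}\leq C\|f\|_{L^{2p}}\leq 2\sqrt n\,C\,\|\Gamma\|_{L^{2p}} .
\]
The bound on $J^{-1}-I=-J^{-1}(J-I)$ follows from this and \eqref{inverse}. This proves \eqref{est_J}. \qed

\section{Proof of the main results} \label{Sec_proofs}

\subsection{Proof of Theorem \ref{Thm_main} - Optimal regularity}
Take $r$ and $y$ from Theorem \ref{Thm_ex}. It remains to prove \eqref{est_Gamma}. Since $|Dy|\leq\sqrt n+\frac12$ and $\|D^2y\|_{L^{2p}}\leq C[\Gamma]_{\Omega'}$, Theorem \ref{Thm_reg} gives
\[
\|H\|_{L^{2p}(\Omega'')}+\|H\|_{W^{1,p}(\Omega'')}\leq C'\,[\Gamma]_{\Omega'} .
\]
The right hand side of \eqref{law} is $-H^\gamma_{ij}$, so
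\[
(\Gamma_y)^\gamma_{\alpha\beta}\circ y=-(J^{-1})^i_\alpha(J^{-1})^j_\beta\,H^\gamma_{ij}.
\]
Each coefficient $a=(J^{-1})^i_\alpha(J^{-1})^j_\beta$ satisfies $|a|\leq4$, and $\|Da\|_{L^{2p}}\leq 4CM$ by \eqref{est_J}. So \eqref{product} gives the bound on $\Gamma_y\circ y$ in \eqref{est_Gamma}, and the chain rule gives the bound on $\Gamma_y$. \qed

\subsection{Proof of Proposition \ref{Prop_torsion} - Torsion}
Clearly (ii) implies (iii), and (iii) implies (i) by Theorem \ref{Thm_main}, applied on a small ball about $q$. Assume (i), and let $T_y$ be the torsion of $\Gamma_y$. Antisymmetrizing \eqref{law} in $i$ and $j$ removes the second derivatives of $y$ and leaves
\[
T^k_{ij}=(J^{-1})^k_\gamma J^\alpha_iJ^\beta_j\,\big((T_y)^\gamma_{\alpha\beta}\circ y\big).
\]
On a small ball about $q$, both $J$ and $J^{-1}$ lie in $W^{1,2p}\cap L^\infty$. There $T_y\circ y$ is in $W^{1,p}$ by (i) and the chain rule, and it is in $L^{2p}$ because $T$ is. Now \eqref{product} gives (ii).

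In the example, $\Gamma$ is a constant matrix times the closed form $\sgn(x^1)\,dx^1$, so $d\Gamma=0$ and $\Gamma\wedge\Gamma=0$. But $T^2_{21}=\sgn(x^1)$ is not in $W^{1,p}$ near $0$. \qed

\subsection{Proof of Theorem \ref{Thm_compact} - Uhlenbeck compactness}
The sequence $\Gamma_m$ is bounded in $L^{2p}(U)$. By Theorem \ref{Thm_main}, $y_m$ is bounded in $W^{2,2p}(U)$ and $\hat\Gamma_m\equiv(\Gamma_m)_{y_m}\circ y_m$ is bounded in $W^{1,p}(U)$. Along a subsequence they converge weakly in these spaces, to $\Gamma$, $y$ and $\hat\Gamma$. Since $p>n/2$, the embeddings $W^{2,2p}(U)\subset C^1(\overline U)$ and $W^{1,p}(U)\subset L^{2p}(U)$ are compact \cite[Theorem 7.26]{GT}. So $y_m\to y$ in $C^1(\overline U)$ and $\hat\Gamma_m\to\hat\Gamma$ in $L^{2p}(U)$. In particular $|Dy-I|\leq\frac12$ on the ball $U$, and $y$ is a coordinate transformation. By \eqref{law},
\[
(\hat\Gamma_m)^\gamma_{\alpha\beta}\,\partial_iy_m^\alpha\,\partial_jy_m^\beta=(\Gamma_m)^k_{ij}\,\partial_ky_m^\gamma-\partial_i\partial_jy_m^\gamma .
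\]
In each term one factor converges weakly in $L^{2p}(U)$ and any others converge uniformly. The limit is \eqref{law} for $\Gamma$ and $y$, and so $\hat\Gamma=\Gamma_y\circ y$. \qed

\appendix

\section{Elliptic estimates} \label{Sec_appendix}

Let $\Phi$ be the fundamental solution of $\Delta$ on $\R^n$, so that $|D\Phi(x)|=c_n|x|^{1-n}$. Let $B_r$ be a ball of radius $r$. For $f\in L^s(B_r)$, extended by zero, the Newtonian potential is $Nf\equiv\Phi*f$, and $DNf=D\Phi*f$. The following is the Calder\'on-Zygmund inequality \cite[Theorem 9.9]{GT}, with $Nf$ and $DNf$ estimated by Young's inequality.

\begin{Thm} \label{Thm_CZ}
Let $1<s<\infty$ and $f\in L^s(B_r)$. Then $Nf\in W^{2,s}(B_r)$, $\Delta Nf=f$ almost everywhere in $B_r$, and $\|Nf\|_{W^{2,s}(B_r)}\leq C(n,s,r)\|f\|_{L^s(B_r)}$.
\end{Thm}

The next two lemmas are standard, and we include their proofs.

\begin{Lemma} \label{Lemma_grad}
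Let $n<s<\infty$ and $f\in L^s(B_r)$. Then $Nf\in C^1(B_r)$ and $|DNf|\leq c_0(n,s)\,r^{1-\frac ns}\|f\|_{L^s(B_r)}$.
\end{Lemma}

\begin{proof}
The first claim is the embedding $W^{2,s}\subset C^1$. Let $s'=\frac s{s-1}<\frac n{n-1}$. Since $|D\Phi|$ is radially decreasing, its $L^{s'}$ norm over a ball of radius $r$ is largest for the ball centered at $0$, where it equals $c_0r^{1-n/s}$ with $c_0<\infty$. Now apply H\"older's inequality to $D\Phi*f$.
\end{proof}

\begin{Lemma} \label{Lemma_interior}
Let $1<s<\infty$, and let $V\Subset U\subset B_r$ be open. Assume $u,g_1,\dots,g_n\in L^s(U)$ and $\Delta u=\partial_lg_l$ as distributions on $U$. Then $u\in W^{1,s}(V)$ and
\[
\|u\|_{W^{1,s}(V)}\leq C\big(\|u\|_{L^s(U)}+\|g\|_{L^s(U)}\big),
\]
where $C$ depends only on $n,s,r$ and $\dist(V,\partial U)$.
\end{Lemma}

\begin{proof}
Extend $g$ by zero and set $v\equiv\partial_lNg_l$. By Theorem \ref{Thm_CZ}, $\|v\|_{W^{1,s}(U)}\leq C\|g\|_{L^s(U)}$ and $\Delta v=\partial_lg_l$. So $h\equiv u-v$ is harmonic in $U$, by Weyl's lemma. Let $\rho$ be a radial mollifier supported in the ball of radius $\frac12\dist(V,\partial U)$. The mean value property gives $h=\rho*h$ on $V$, and Young's inequality gives $\|h\|_{W^{1,s}(V)}\leq\|\rho\|_{W^{1,1}}\|h\|_{L^s(U)}$. Adding the bounds for $v$ and $h$ proves the lemma.
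\end{proof}

\end{document}
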